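\documentclass[11pt,leqno]{article}
\usepackage{amsmath, amsthm, amssymb, times, enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cplx}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\rGW}{\widetilde{GW}{}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{subsection}

\begin{document}

\title{{\bf Winding numbers and the $\mathbf{KO}$-degree map}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asok and Fasel proved that Suslin matrices generate the reduced Grothendieck--Witt group $\rGW^n_1$ of the split affine quadric of dimension $2n-1$, over any field of characteristic different from $2$. This note contains a short proof of their theorem. The degree of a Suslin matrix is a virtual quadratic form over $\Z[1/2]$. A winding number on the complex points of the quadric shows that its rank is $\pm 1$, and a winding number on the real points shows that its signature divides a power of $2$. Since rank and signature have the same parity, the degree is a unit.
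\end{abstract}

\begin{footnotesize}
\setcounter{tocdepth}{1}
\tableofcontents
\end{footnotesize}

\section{Introduction}
Let $Q_{2n-1}$ be the affine quadric $\sum_{j=1}^n x_jy_j=1$ over a field $k$ of characteristic different from $2$. In \cite{Suslin77}, Suslin wrote down an invertible matrix $\alpha_n$ of size $2^{n-1}$ on this quadric, and he later showed that it generates the reduced group $\widetilde K_1(Q_{2n-1})\cong\Z$ \cite[Theorem 2.3]{Suslin82}. A simple modification of $\alpha_n$ gives a matrix $\Psi_n$ that is orthogonal, symmetric, symplectic or anti-symmetric according as $n\equiv 0,1,2$ or $3 \bmod 4$. By work of Schlichting and Tripathi \cite{ST}, stable matrices of these four kinds form a space $\Omega^{-n}_{\pone}O$ that represents the higher Grothendieck--Witt group $GW^n_1$.

Asok and Fasel proved that $\Psi_n$ generates the reduced part of $GW^n_1(Q_{2n-1})$ as a module over the Grothendieck--Witt ring $GW(k)$ \cite[Theorems 1 and 3.3.6]{AF}. Thus, up to a unit of $GW(k)$, this matrix is an unstable representative of the unit map from the motivic sphere spectrum to Hermitian K-theory. We give a new proof of their theorem, which also allows more general base rings.

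\begin{thmintro}[See Theorem \ref{thm:main} and Corollary \ref{cor:homotopy}]
\label{thmintro:main}
Let $k$ be a regular noetherian ring of finite Krull dimension in which $2$ is invertible. For every $n\geq 1$, the $GW(k)$-module $\rGW^n_1(Q_{2n-1})$ is free with basis $[\Psi_n]$. In particular, if $k$ is a field of characteristic different from $2$, then $[\Psi_n]$ generates the $GW(k)$-module $[Q_{2n-1},\Omega^{-n}_{\pone}O]_{\aone}$ of pointed $\aone$-homotopy classes.
\end{thmintro}

The proof in \cite{AF} uses the Karoubi periodicity sequence to divide the problem in two. One part is settled by Suslin's theorem on $\widetilde K_1(Q_{2n-1})$ and a calculation of the composite of the forgetful and hyperbolic maps. The other part concerns the group $\rGW^{n-1}_0(Q_{2n-1})\cong W(k)$ studied in \cite{Fasel}, and is an induction on $n$. It requires explicit formulas for the periodicity maps, and two calculations of Gysin maps, one with formations and one with symmetric complexes.

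We need neither part. By the Thom isomorphism, $\rGW^n_1(Q_{2n-1})$ is free on some class $\beta$, so that $[\Psi_n]=\delta\cdot\beta$, and $\delta$ comes from $GW(\Z[1/2])$. An element of that ring is a unit as soon as its rank and signature are $\pm1$, so we may take $k=\R$. The complex and real points of $Q_{2n-1}$ contain spheres $S^{2n-1}$ and $S^{n-1}$. Restricting matrices to them, we obtain two integer-valued winding numbers $w_\cplx$ and $w_\R$. On both spheres $\Psi_n$ is a linear combination of the generators of a Clifford algebra, and one integral with constant integrand gives
\[
\operatorname{rank}(\delta)\cdot w_\cplx(\beta)=\pm1,\qquad
\operatorname{signature}(\delta)\cdot w_\R(\beta)=\pm 2^{\lfloor (n-1)/2\rfloor}.
\]
Hence the rank is $\pm1$. The signature is then odd, so it is $\pm1$ as well. We never compute a boundary or Gysin map, and all that we use about the winding numbers of $\beta$ is that they are integers.

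Like \cite{AF}, we rely on the general properties of Grothendieck--Witt groups and on their description by matrices. We use two further classical facts: the integrality of the winding number (Bott), and a set of generators for $GW(\Z[1/2])$.

Several ingredients of the argument come from earlier work. Recovering a form over $\Z[1/2]$ from real and complex topology is a method that Bachmann and Wickelgren apply to Euler numbers in \cite[\S 5]{BW}. The link between Suslin matrices and Clifford algebras was developed by Chintala \cite{Chintala}. Lemma \ref{lem:integral} is a version of a computation of Atiyah, Bott and Shapiro \cite{ABS}, which we prove directly. Over a field, the freeness assertion of Proposition \ref{prop:degree} is in \cite[\S 3.1]{AF}; we obtain it by localization, as Balmer and Gille do for Witt groups \cite{BG}. Our contribution is the observation that the two displayed equations suffice to prove the theorem.

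\subsubsection*{Notation/Conventions}
Rings are commutative. The base ring $k$ is regular noetherian of finite Krull dimension and contains $1/2$, and $\langle u\rangle\in GW(k)$ is the rank one form defined by $u\in k^\times$. We write $\rGW^n_1(Y)$ for the cokernel of $GW^n_1(k)\to GW^n_1(Y)$. The quadric $Q_{2n-1}$ is pointed by $(e_1,e_1)$, where $e_1,\ldots,e_n$ is the standard basis, and $[-,-]_{\aone}$ denotes pointed $\aone$-homotopy classes. Block sum, transpose and conjugate transpose are written $M\perp M'$, $M^t$ and $M^*$. Scalars are identified with scalar matrices. We fix $n\geq1$ and set $\epsilon=(-1)^{n(n-1)/2}$.

\section{Grothendieck--Witt groups}
\label{s:gw}
This section states the standard facts about Grothendieck--Witt groups that we use. Our general reference is \cite{Schlichting}.

\subsection{Localization and Thom classes}
\label{ss:general}
Let $Y$ be a smooth separated $k$-scheme of finite type and let $Z\subset Y$ be closed. Tensor product makes the groups $GW^n_i(Y)$ and $GW^n_i(Y\text{ on }Z)$ into $GW(k)$-modules. These groups are $\aone$-invariant, satisfy Mayer--Vietoris for open covers, and fit into exact sequences of $GW(k)$-modules
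\[
GW^n_1(Y)\to GW^n_1(Y\setminus Z)\stackrel{\partial}{\to} GW^n_0(Y\text{ on }Z)\to GW^n_0(Y)\to GW^n_0(Y\setminus Z),
\]
which are natural in $(Y,Z)$ and in $k$ \cite[\S 9]{Schlichting}.

For a function $f$ on $Y$, let $\kappa(f)$ be the complex $\mathcal O_Y\stackrel{f}{\to}\mathcal O_Y$ with the standard symmetric form that pairs its two terms. The Thom isomorphism \cite[Theorem 1.1 and \S 5]{PW} for a trivial bundle states that $GW^n_0(\A^n\text{ on }0)$ is a free $GW(k)$-module with basis the Koszul complex
\[
\kappa:=\kappa(x_1)\otimes\cdots\otimes\kappa(x_n).
\]

\subsection{Explicit groups and representability}
\label{ss:explicit}
For $N$ even, let $h=h_N$ be the block sum of $N/2$ copies of $\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$. For a ring $R$ containing $1/2$, put
\[
X_N(R):=\begin{cases}\{M\in GL_N(R)\mid M^thM=h\}&\text{if $n$ is even,}\\
\{M\in GL_N(R)\mid M^t=\epsilon M\}&\text{if $n$ is odd.}\end{cases}
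\]
The base point is the identity in the first case and $h$ in the second. Let $X$ be the union of the $X_N$, where one stabilizes by block sum with the base point of $X_2$. A matrix $M\in X(R)$ has a class $[M]\in GW^n_1(R)$, natural in $R$, and this leads to the following descriptions.
\begin{itemize}[noitemsep,topsep=2pt]
\item For $n$ even, $GW^n_1(R)$ is the abelianization of the group $X(R)$ \cite[Corollary A.2]{Schlichting}.
\item For $n$ odd, $GW^n_1(R)$ is Karoubi's group ${}_\epsilon V(R)$ \cite[Theorems 6.1 and 6.2]{Schlichting}. This is the quotient of $X(R)$ by the congruences $M\sim g^tMg$, with $g$ a product of elementary matrices, and addition is block sum (see \cite[\S 4.5]{BL} for $\epsilon=1$ and \cite[\S 4]{FRS} for $\epsilon=-1$).
\end{itemize}

For $n\equiv0,1,2,3 \bmod 4$, the ind-scheme $X$ is respectively $O$, $(GL/O)_{et}$, $Sp$, $GL/Sp$. It is the space called $\Omega^{-n}_{\pone}O$ in \cite{AF}. By \cite[Theorem 1.3 and \S 8]{ST} it represents $GW^n_1$ in the $\aone$-homotopy category, the morphism given by a matrix $M$ corresponding to $[M]$. In particular,
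\begin{equation}
\label{eqn:representability}
[Q_{2n-1},\Omega^{-n}_{\pone}O]_{\aone}\cong\rGW^n_1(Q_{2n-1}).
\end{equation}
These are the identifications with which the theorem is formulated in \cite{AF}.

\subsection{Forms over $\Z[1/2]$}
The ring $GW(\Z[1/2])$ is generated by $\langle-1\rangle$ and $\langle2\rangle$; see \cite[Chapter IV, \S\S 2--3]{MH} or \cite[Lemma 5.6]{BW}. This gives a criterion for invertibility.

\begin{lem}
\label{lem:units}
If the rank and the signature of $\delta\in GW(\Z[1/2])$ both lie in $\{\pm1\}$, then $\delta=\pm\langle u\rangle$ for some $u\in\{\pm1,\pm2\}$.
\end{lem}

\begin{proof}
Put $t=\langle2\rangle-1$. The isometries $\langle2,2\rangle\cong\langle1,1\rangle$ and $\langle2,-2\rangle\cong\langle1,-1\rangle$ give $t=-t=\langle-1\rangle t$. Hence $\delta=e$ or $\delta=e+t$, where $e=a+b\langle-1\rangle$ for some $a,b\in\Z$. Since $a+b$ and $a-b$ lie in $\{\pm1\}$, we have $e=\pm1$ or $e=\pm\langle-1\rangle$. Finally, $e+t=e+et=e\langle2\rangle$.
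\end{proof}

\section{Suslin matrices and their degree}
\label{s:suslin}
In this section we prove Theorem \ref{thmintro:main}. Subsection \ref{ss:preliminaries} attaches a degree in $GW(k)$ to each class in $\rGW^n_1(Q_{2n-1})$. Subsections \ref{ss:suslinmatrices} and \ref{ss:degreemap} introduce the matrices $\alpha_n$ and $\Psi_n$. In Subsection \ref{ss:reduction} we deduce the theorem from the existence of two integer-valued invariants, and in Subsection \ref{ss:winding} we construct and evaluate them.

\subsection{Preliminaries}
\label{ss:preliminaries}
For $u\in k^\times$, let $r_u$ be the automorphism of $Q_{2n-1}$ that sends $(x_n,y_n)$ to $(ux_n,u^{-1}y_n)$ and fixes the other coordinates.

\begin{prop}
\label{prop:degree}
There is an isomorphism of $GW(k)$-modules
\[
\deg:\rGW^n_1(Q_{2n-1})\longrightarrow GW(k),
\]
natural in $k$. On this module, $r_u^*$ is multiplication by $\langle u\rangle$.
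\end{prop}

\begin{proof}
The projection $Q_{2n-1}\to\A^n\setminus0$, $(x,y)\mapsto x$, is a trivial $\A^{n-1}$-bundle wherever one of the $x_j$ is invertible. By $\aone$-invariance and Mayer--Vietoris, it induces an isomorphism on $GW^n_1$. The point $e_1$ splits the restriction maps $GW^n_i(k)=GW^n_i(\A^n)\to GW^n_i(\A^n\setminus0)$. The localization sequence therefore gives an isomorphism
\[
\partial:\rGW^n_1(Q_{2n-1})\longrightarrow GW^n_0(\A^n\text{ on }0)=GW(k)\cdot\kappa,
\]
and we define $\deg$ by $\partial\xi=\deg(\xi)\cdot\kappa$. Both $\partial$ and $\kappa$ are natural in $k$. The automorphism $r_u$ covers the automorphism $x_n\mapsto ux_n$ of $\A^n$, which replaces the factor $\kappa(x_n)$ of $\kappa$ by $\kappa(ux_n)$. Multiplication by $u$ on the first term of the complex and by $1$ on the second is an isometry $\kappa(ux_n)\cong\langle u\rangle\otimes\kappa(x_n)$, and the last assertion follows.
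\end{proof}

\subsection{Suslin matrices}
\label{ss:suslinmatrices}
Write $x=(x_1,x')$ and $y=(y_1,y')$ for vectors of length $n$. Suslin's matrices, of size $2^{n-1}$, are given by $\alpha_1(x,y)=x_1$ and
\[
\alpha_n(x,y)=\begin{pmatrix}x_1&\alpha_{n-1}(x',y')\\-\alpha_{n-1}(y',x')^t&y_1\end{pmatrix}.
\]
He also sets $I_1=1$ and
\[
I_n=\begin{pmatrix}0&I_{n-1}\\-I_{n-1}&0\end{pmatrix}\ \text{ for $n$ even},\qquad
I_n=\begin{pmatrix}I_{n-1}&0\\0&-I_{n-1}\end{pmatrix}\ \text{ for $n$ odd}.
\]
With $q=\sum x_jy_j$ and $\alpha_n=\alpha_n(x,y)$, one has the elementary identities \cite[Lemmas 5.1--5.3]{Suslin77}
\begin{gather}
\alpha_n(x,y)\,\alpha_n(y,x)^t=q,\qquad I_n^t=I_n^{-1}=\epsilon I_n,\label{eqn:norm}\\
\alpha_nI_n\alpha_n^t=qI_n\ \text{ for $n$ even},\qquad(\alpha_nI_n)^t=\epsilon\,\alpha_nI_n\ \text{ for $n$ odd}.\label{eqn:symmetry}
\end{gather}

\begin{defn}
A \emph{Clifford family} on a complex vector space is a sequence of an odd number of endomorphisms that anticommute pairwise, have square $-1$, and whose product is a scalar.
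\end{defn}

The entries of $\alpha_n$ are linear forms with integer coefficients. For $z\in\cplx^n$ we may therefore write
\[
\alpha_n(z,\bar z)=\sum_{j=1}^n\big(\operatorname{Re}(z_j)J_j+\operatorname{Im}(z_j)K_j\big),
\]
where the matrices $J_j=\alpha_n(e_j,e_j)$ are real and $J_1=1$.

\begin{lem}
\label{lem:clifford}
The matrices $J_2,\ldots,J_n,K_1,\ldots,K_n$ form a Clifford family, and $J_1J_2\cdots J_n=I_n$.
\end{lem}

\begin{proof}
By \eqref{eqn:norm}, $\alpha_n(z,\bar z)\alpha_n(z,\bar z)^*=|z|^2$. Comparing coefficients, we find $AA^*=1$ and $AB^*+BA^*=0$ for any two distinct members $A,B$ of the list $J_1,\ldots,J_n,K_1,\ldots,K_n$. Taking $B=J_1$ shows that the other $2n-1$ members are skew-Hermitian. Hence they anticommute and have square $-1$. As their number is odd, their product commutes with each of them. The complex Clifford algebra on $2n-2$ generators is simple of dimension $(2^{n-1})^2$, so any $2n-2$ of them generate the full matrix algebra. The product is therefore a scalar.

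The second assertion is clear for $n=1$. For $n\geq2$, let $J'_j$ be the matrices attached to $\alpha_{n-1}$. These are anti-symmetric for $j\geq 2$, so
\[
J_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad J_j=\begin{pmatrix}0&J'_{j-1}\\J'_{j-1}&0\end{pmatrix}\quad(j\geq3).
\]
By induction,
\[
J_1\cdots J_n=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}^{n-2}\begin{pmatrix}I_{n-1}&0\\0&I_{n-1}\end{pmatrix}=I_n.\qedhere
\]
\end{proof}

\subsection{The degree map}
\label{ss:degreemap}
For $n\geq2$, choose $E\in GL_{2^{n-1}}(\Z)$ with $E^tI_nE=h$. We can take $E$ to be a signed permutation matrix. Indeed, $I_n$ is a signed permutation matrix with zero diagonal and $I_n^t=\epsilon I_n$, so it groups the basis vectors in pairs, and it suffices to reorder them and change signs.

\begin{defn}[{cf.\ \cite[Definition 3.3.2]{AF}}]
Set $\Psi_1=\operatorname{diag}(x_1,-1)$ and, for $n\geq2$,
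\[
\Psi_n=E^{-1}\alpha_n^tE\ \text{ if $n$ is even},\qquad\Psi_n=E^t\alpha_nI_nE\ \text{ if $n$ is odd}.
\]
By \eqref{eqn:norm} and \eqref{eqn:symmetry}, $\Psi_n$ is a morphism $Q_{2n-1}\to X=\Omega^{-n}_{\pone}O$.
\end{defn}

Asok and Fasel make a particular choice of $E$, but the class $[\Psi_n]$ does not depend on it. Any other choice has the form $Eg$ with $g^thg=h$. For $n$ even, this conjugates $\Psi_n$ by an element of the group $X(k)$. For $n$ odd, it changes $\Psi_n\perp h$ by congruence by $g\perp g^{-1}$, which is a product of elementary matrices by Whitehead's lemma. From now on we assume that $E^t=E^{-1}$.

\begin{thm}
\label{thm:main}
For every $n\geq1$ we have $\deg[\Psi_n]=\pm\langle u\rangle$, where the sign and $u\in\{\pm1,\pm2\}$ do not depend on $k$. In particular, $[\Psi_n]$ is a basis of the $GW(k)$-module $\rGW^n_1(Q_{2n-1})$.
\end{thm}

Before giving the proof, we translate this statement into the language of \cite{AF}.

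\begin{cor}[Asok--Fasel]
\label{cor:homotopy}
If $k$ is a field of characteristic different from $2$ and $n\geq1$, then $[\Psi_n]$ generates the $GW(k)$-module $[Q_{2n-1},\Omega^{-n}_{\pone}O]_{\aone}$.
\end{cor}

\begin{proof}
For the module structure given by tensor product, this is Theorem \ref{thm:main} together with \eqref{eqn:representability}. The structure used in \cite{AF} is the same. For $n\geq2$ it is given by precomposition, through Morel's isomorphism $GW(k)\cong[Q_{2n-1},Q_{2n-1}]_{\aone}$ \cite[Corollary 6.43]{Morel}, which sends $\langle u\rangle$ to $r_u$. The $\langle u\rangle$ generate $GW(k)$ additively, so the two structures agree by Proposition \ref{prop:degree}. For $n=1$ it is transported from $Q_9$ along the periodicity isomorphism, which is linear for the tensor product.
\end{proof}

\subsection{Rank, signature and the reduction}
\label{ss:reduction}
The theorem will follow from a statement about the quadric over the real numbers.

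\begin{prop}
\label{prop:winding}
For $k=\R$, there are group homomorphisms $w_\cplx,w_\R:\rGW^n_1(Q_{2n-1})\to\Z$ such that
\begin{enumerate}[noitemsep,topsep=2pt]
\item $w_\cplx\circ r_{-1}^*=w_\cplx$ and $w_\R\circ r_{-1}^*=-w_\R$;
\item $w_\cplx[\Psi_n]=\pm1$ and $w_\R[\Psi_n]=\pm2^{\lfloor(n-1)/2\rfloor}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:winding}]
Let $\delta\in GW(\Z[1/2])$ be the degree of $[\Psi_n]$ over $\Z[1/2]$. By naturality, the degree over any $k$ is the image of $\delta$. Write the image of $\delta$ in $GW(\R)$ as $a+b\langle-1\rangle$, so that $\delta$ has rank $a+b$ and signature $a-b$. If $\beta$ is the class of degree $1$ over $\R$, then Proposition \ref{prop:degree} gives $[\Psi_n]=a\beta+b\,r_{-1}^*\beta$. Applying $w_\cplx$ and $w_\R$, we get
\[
(a+b)\,w_\cplx(\beta)=\pm1,\qquad(a-b)\,w_\R(\beta)=\pm2^{\lfloor(n-1)/2\rfloor}.
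\]
Thus $a+b=\pm1$. It follows that $a-b$ is an odd divisor of a power of $2$, so $a-b=\pm1$. We conclude by Lemma \ref{lem:units}.
\end{proof}

\subsection{Winding numbers: proof of Proposition \ref{prop:winding}}
\label{ss:winding}
The \emph{winding number} of a smooth map $g:S^{2m-1}\to GL_N(\cplx)$ is
\[
w(g):=\frac{(m-1)!}{(2m-1)!\,(2\pi i)^m}\int_{S^{2m-1}}\tr\big((g^{-1}dg)^{2m-1}\big).
\]
By a theorem of Bott, it is an integer and depends only on the homotopy class of $g$; see \cite{BS} or \cite[\S 1]{Getzler}. It is thus defined for all continuous maps. It vanishes on constant maps, is additive for block sums, is invariant under rotations of the sphere, and changes sign under reflections. It is also additive for pointwise products, since $gg'\perp1$ is homotopic to $g\perp g'$.

\begin{lem}
\label{lem:integral}
If $\gamma_1,\ldots,\gamma_{2m-1}$ is a Clifford family on $\cplx^N$, then the map
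\[
g:S^{2m-1}\longrightarrow GL_N(\cplx),\qquad g(t_0,\ldots,t_{2m-1})=t_0+\textstyle\sum_{j\geq1}t_j\gamma_j,
\]
has winding number $\pm N/2^{m-1}$.
\end{lem}

\begin{proof}
The matrix $g$ is invertible, with inverse $t_0-\sum t_j\gamma_j$. Put $\omega=\tr((g^{-1}dg)^{2m-1})$. For $s=\cos\theta+\gamma_j\sin\theta$, we have $s\gamma_ls=\gamma_l$ if $l\neq j$, and $s(t_0+t_j\gamma_j)s=s^2(t_0+t_j\gamma_j)$. Hence rotation by $2\theta$ in the $(t_0,t_j)$-plane replaces $g$ by $sgs$. This conjugates $g^{-1}dg$ by a constant matrix, and so fixes $\omega$. These rotations generate $SO(2m)$, so $\omega$ is a constant multiple of the volume form. At the point $(1,0,\ldots,0)$ we have $g^{-1}dg=\sum\gamma_j\,dt_j$, whence
\[
\omega=(2m-1)!\,\tr(\gamma_1\cdots\gamma_{2m-1})\,dt_1\wedge\cdots\wedge dt_{2m-1}.
\]
The product $\gamma_1\cdots\gamma_{2m-1}$ is a scalar with square $\pm1$, so its trace has absolute value $N$. The volume of $S^{2m-1}$ is $2\pi^m/(m-1)!$, and therefore $|w(g)|=2\pi^mN/(2\pi)^m=N/2^{m-1}$.
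\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:winding}]
Let $R$ be the coordinate ring of $Q_{2n-1}$ over $\R$. Put $\lambda=1$ if $\epsilon=1$ and $\lambda=i$ if $\epsilon=-1$, so that $\lambda A$ is Hermitian whenever $A$ is real and $A^t=\epsilon A$.

\medskip
\noindent\emph{Step 1: construction.} To $M\in X_N(R)$ we attach two maps $M_\cplx$ and $M_\R$ from odd-dimensional spheres to complex general linear groups, and we set
\[
w_\cplx[M]:=w(M_\cplx),\qquad w_\R[M]:=w(M_\R).
\]
The first map is $M_\cplx(z)=M(z,\bar z)$, for $z\in S^{2n-1}\subset\cplx^n$. The second is built from the real matrices $M(x,x)$, for $x\in S^{n-1}\subset\R^n$.

Suppose that $n$ is odd. Then $\lambda M(x,x)$ is invertible and Hermitian, so Bott's suspension formula
\[
M_\R(\cos\theta,x\sin\theta)=\cos\theta+i\lambda M(x,x)\sin\theta\qquad(0\leq\theta\leq\pi)
\]
defines a continuous map $M_\R:S^n\to GL_N(\cplx)$. Both $w(M_\cplx)$ and $w(M_\R)$ are additive for block sums. They vanish if $M$ is constant, since $M_\R$ then factors through $[0,\pi]$. In particular they are unchanged by stabilization. A product $g$ of elementary matrices is joined to $1$ by a polynomial path, so replacing $M$ by $g^tMg$ changes $M_\cplx$ and $M_\R$ by homotopies.

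Suppose that $n$ is even. The Hermitian involution $\lambda h$ has eigenspaces $V_+$ and $V_-$, each of dimension $N/2$. Let $P$ be the orthogonal projection onto $V_+$, and call a vector $v=v_++v_-$ \emph{positive} if $v^*\lambda hv=|v_+|^2-|v_-|^2>0$. If a linear map $A$ sends positive vectors to positive vectors, then $PA|_{V_+}$ is injective, hence invertible. This applies to $M(x,x)$, which preserves the Hermitian form $\lambda h$, and we define
\[
M_\R:S^{n-1}\longrightarrow GL(V_+),\qquad M_\R(x)=PM(x,x)|_{V_+}.
\]
For $0\leq s\leq1$, the map $D_s=P+s(1-P)$ also sends positive vectors to positive vectors. Thus $PM(x,x)D_sM'(x,x)|_{V_+}$ is a homotopy from $M_\R M'_\R$ to $(MM')_\R$. It follows that $w(M_\R)$, like $w(M_\cplx)$, is additive for products. Both numbers vanish if $M$ is constant, and stabilization only adds identity blocks to $M_\cplx$ and $M_\R$.

In either case, the description in Subsection \ref{ss:explicit} shows that $w_\cplx$ and $w_\R$ are well-defined homomorphisms on $\rGW^n_1(Q_{2n-1})$. Replacing $M$ by $r_{-1}^*M$ composes $M_\cplx$ with the rotation $z_n\mapsto-z_n$, and $M_\R$ with the reflection $x_n\mapsto-x_n$. This proves (1).

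\medskip
\noindent\emph{Step 2: evaluation.} We apply Lemma \ref{lem:integral} three times. For $n=1$ we have $\Psi_1=\alpha_1I_1\perp(-1)$. The constant block contributes nothing, so what follows applies with $E=1$.

Up to constant factors, $(\Psi_n)_\cplx$ is $\alpha_n(z,\bar z)$ or its transpose. This is the map attached to the Clifford family of Lemma \ref{lem:clifford}, or to the transposed family. Here $m=n$, so $w_\cplx[\Psi_n]=\pm2^{n-1}/2^{n-1}=\pm1$.

If $n$ is odd, then $(\Psi_n)_\R$ is conjugate by $E$ to $t_0+\sum_{j=1}^nt_j\gamma_j$, where $\gamma_j=i\lambda J_jI_n$. For $x\in S^{n-1}$, the matrix $\sum x_j\gamma_j=i\lambda\,\alpha_n(x,x)I_n$ is unitary by \eqref{eqn:norm} and skew-Hermitian by \eqref{eqn:symmetry}, so its square is $-1$. Hence the $\gamma_j$ anticommute and have square $-1$. Since $I_n=J_1\cdots J_n$ commutes up to sign with each $J_j$, the product $\gamma_1\cdots\gamma_n$ is a scalar multiple of $I_n^{n+1}=\pm1$. Thus the $\gamma_j$ form a Clifford family, with $m=(n+1)/2$, and
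\[
w_\R[\Psi_n]=\pm2^{n-1}/2^{(n-1)/2}=\pm2^{(n-1)/2}.
\]

If $n$ is even, conjugation by $E$ carries $h$ to $I_n$ and $\Psi_n(x,x)$ to $\alpha_n(x,x)^t=x_1-\sum_{j=2}^nx_jJ_j$. The matrix $I_n=J_2\cdots J_n$ is a product of an odd number of anticommuting factors, so it commutes with each of them. Therefore $-J_2,\ldots,-J_n$ preserve the space $EV_+=\ker(\lambda I_n-1)$, which has dimension $2^{n-2}$, and their product $-I_n$ is a scalar on it. They form a Clifford family on this space, with $m=n/2$, and the attached map is conjugate to $(\Psi_n)_\R$. Hence
\[
w_\R[\Psi_n]=\pm2^{n-2}/2^{(n-2)/2}=\pm2^{(n-2)/2}.
\]
This proves (2).
\end{proof}

\end{document}
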